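\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\sign}{sign}

\begin{document}
\title[Transport between the parts of an eigenfunction]{Wasserstein distance between the positive and negative parts of eigenfunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An eigenfunction of the Laplace operator on a closed Riemannian manifold, with eigenvalue $\lambda>0$, has positive and negative parts of equal mass. Steinerberger \cite{St} conjectured that, after normalization, the $p$-Wasserstein distance between them is of order $\lambda^{-1/2}$ for every $p\geq 1$. The lower bound is known, whereas the upper bound has been available only for $p=1$. We prove the conjecture for all $p$, including $p=\infty$. Our approach comes from the effectless cut of Weinberger \cite{We} and the Neumann partition of an arbitrary eigenfunction by Anoop, Bobkov \& Ghosh \cite{ABG}. We cut the manifold into individual gradient flow lines, almost each of which carries equal amounts of positive and negative mass, and we show that exponentially little mass travels many wavelengths along them. A comparison of both parts with the flux of the gradient through the nodal set then gives a bound for $p=\infty$ in terms of the dimension and a lower Ricci curvature bound. For nonnegative Ricci curvature, our constant exceeds the optimal one by at most an exponentially small quantity in the dimension. In addition, we extend the upper bound for finite $p$ to sums of eigenfunctions.
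\end{abstract}

\maketitle

\begin{quote}
\setcounter{tocdepth}{1}
\tableofcontents
\end{quote}

\section{Introduction}\label{sec:intro}

Let $M$ be a smooth, closed, connected Riemannian manifold of dimension $n\geq 2$, with distance $d$ and volume element $dx$. Consider a real nonzero solution $u$ of the eigenvalue problem
\begin{equation}\label{eq:problem}
-\Delta u=\lambda u \quad\text{in } M, \qquad \lambda>0.
\end{equation}
Since $u$ has zero mean, the functions $u^\pm=\max\{\pm u,0\}$ define two probability measures
$$
\mu_\pm=\frac{u^\pm\,dx}{m}, \qquad\text{where}\quad m=\frac12\int_M|u|\,dx.
$$
For $p\in[1,\infty]$, the \textit{Wasserstein distance} between probability measures $\mu$ and $\nu$ on $M$ is
$$
W_p(\mu,\nu)=\inf_\pi \|d\|_{L^p(\pi)},
$$
where $\pi$ runs over all measures on $M\times M$ with marginals $\mu$ and $\nu$. It is nondecreasing in $p$.

The function $u$ changes sign in every ball of radius $C\lambda^{-1/2}$. This classical fact does not say that the \textit{masses} of $u^+$ and $u^-$ can be matched at the same scale. \textsc{Steinerberger} \cite{St} conjectured that they can, and that no smaller scale is sufficient:

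\begin{quote}
For every $p\geq1$ there exist $c,C>0$, depending only on $M$ and $p$, such that each solution of \eqref{eq:problem} satisfies
\begin{equation}\label{eq:conj}
c\,\lambda^{-1/2}\leq W_p(\mu_+,\mu_-)\leq C\lambda^{-1/2}.
\end{equation}
\end{quote}

\noindent
Without normalization, \eqref{eq:conj} reads $W_p(u^+dx,u^-dx)\asymp\lambda^{-1/2}\|u\|_{L^1}^{1/p}$. Upper bounds of this kind are used together with uncertainty principles, which relate the cost of transport to the size of the zero set, see \cite{St2,SS,CMO,CF}.

The heat semigroup argument of \cite{St} gives the upper bound with an extra factor $\sqrt{\log\lambda}$ for large $\lambda$. \textsc{Carroll, Massaneda \& Ortega-Cerd\`a} \cite{CMO} removed this factor for $p=1$, and their result also covers sums of eigenfunctions with eigenvalues at least $\lambda$. \textsc{Cavalletti \& Farinelli} \cite{CF} obtained the estimate for $p=1$, with the logarithm, in singular spaces with Ricci curvature bounded from below. The lower bound in \eqref{eq:conj} was proved for all $p$ by \textsc{De Ponti \& Farinelli} \cite{DF}, see also \textsc{Mukherjee} \cite{Mu}. To the best of our knowledge, the upper bound has remained open for every $p>1$. The case $p=1$ is special because $W_1(\mu,\nu)$ is a negative Sobolev norm of $\mu-\nu$. For $p>1$, the usual comparison with such norms requires a density bounded away from zero, while each of $u^\pm$ vanishes on an open set.

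Our starting point lies in another part of the theory. \textsc{Weinberger} \cite{We} showed that a membrane can be cut along suitable gradient flow lines of its first eigenfunction with no effect on the fundamental tone. For higher eigenfunctions, such cuts produce the \textit{Neumann domains} of \textsc{Zelditch} \cite{Ze} and \textsc{McDonald \& Fulling} \cite{MF}, which were studied by \textsc{Band \& Fajman} \cite{BF} for Morse functions. \textsc{Anoop, Bobkov \& Ghosh} \cite{ABG} removed the Morse assumption in planar domains by sorting all flow lines according to where they end. The gradient has no flux through a cut, and hence the eigenfunction has zero mean over each inner Neumann domain, see \cite[Section~5]{ABG}.

Thus, $u^+$ can be carried onto $u^-$ with no mass crossing a cut. If Neumann domains had diameters $O(\lambda^{-1/2})$, the conjecture would follow. However, they need not shrink at all as $\lambda\to+\infty$, see Remark~\ref{rem:sectoral}. Moreover, the cuts are complicated sets in higher dimensions, see \cite{ABGP,AGG}.

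Our purpose is to prove \eqref{eq:conj} by cutting $M$ along \textit{all} flow lines at once. The results go in the following three directions:
\begin{enumerate}
\item \underline{\textit{Transport along flow lines}}:
We construct one map which carries $\mu_+$ to $\mu_-$, keeps each point on its own flow line, and gives the upper bound in \eqref{eq:conj} for every finite $p$. No assumption on the critical points is made. Since null sets can be discarded, a volume argument replaces the analyticity used in \cite{ABG}.

\item \underline{\textit{The case $p=\infty$}}:
The flow sends $\mu_+$ and $\mu_-$ to the same measure $\sigma$ on the nodal set. We obtain a sharp bound for $W_\infty(\mu_\pm,\sigma)$ and deduce \eqref{eq:conj} with constants independent of $p$. If $\Ric\geq0$, then
$$
\sqrt\lambda\; W_\infty(\mu_+,\mu_-)\leq \min\big\{2j,\; j+2\sqrt n\,e^{-n/64}\big\},
$$
where $j$ is the first positive zero of the Bessel function $J_{n/2-1}$. No constant smaller than $j$ is possible.

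\item \underline{\textit{Sums of eigenfunctions}}:
By a separate argument, we extend the theorem of \cite{CMO} from $p=1$ to all finite $p$. For sums, the estimate fails at $p=\infty$.
\end{enumerate}

Several other ingredients have known sources. Gradient flows were used to transport the Lebesgue measure to random point sets by \textsc{Nazarov, Sodin \& Volberg} \cite{NSV}. Estimating $W_\infty$ by testing a divergence equation against cutoff functions appears in the work of \textsc{Sodin \& Tsirelson} \cite{ST}. Our cutoffs are built from the comparison functions of \textsc{Cheng} \cite{Ch}.

\medskip
Section~\ref{sec:flow} describes the decomposition of $\mu_\pm$ along flow lines. In Section~\ref{sec:main}, we define the transport map and state Theorem~\ref{thm:main}, which contains our main results. Its two principal estimates are obtained in Section~\ref{sec:estimates}, and the proof is completed in Section~\ref{sec:proof}. Section~\ref{sec:constants} is devoted to explicit constants and their sharpness, and Section~\ref{sec:sums} to sums of eigenfunctions. Some remaining questions are listed in Section~\ref{sec:remarks}.

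\section{Eigenfunctions and their flow lines}\label{sec:flow}

Throughout the text, $u$ is a real nonzero solution of \eqref{eq:problem}, $B_r(x)$ is an open geodesic ball, $|A|$ is the volume of a set $A$, and $d_A$ is the distance to $A$. Unless stated otherwise, $c$ and $C$ denote positive constants which depend only on $M$ and may change from line to line.

\subsection{Gradient flow}
Let $\gamma(\cdot,x)$ be the solution of the Cauchy problem
$$
\dot\gamma(t,x)=\nabla u(\gamma(t,x)),\quad t\in\R,\qquad \gamma(0,x)=x.
$$
If $\nabla u(x)\neq0$, then this flow line contains no critical points, and $u$ strictly increases along it. By Liouville's formula and \eqref{eq:problem}, the Jacobian of the diffeomorphism $\gamma(t,\cdot)$ at $x$ equals
\begin{equation}\label{eq:liouville}
\exp\Big(-\lambda\int_0^t u(\gamma(\tau,x))\,d\tau\Big).
\end{equation}
We put
$$
Z=\{z\in M:~u(z)=0,~\nabla u(z)\neq0\},
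\qquad
G=\{\gamma(t,z):~t\in\R,~z\in Z\}.
$$
The set $Z$ is a smooth embedded hypersurface, not necessarily compact, and $dS$ denotes its area element. The set $G$ is the counterpart of the set with the same name in \cite[Section~3]{ABG}, with the nodal set in the role of the Dirichlet boundary. For $t\in\R$ and $z\in Z$, let
$$
F(t,z)=|\nabla u(z)|\exp\Big(-\lambda\int_0^t u(\gamma(\tau,z))\,d\tau\Big),
$$
so that
\begin{equation}\label{eq:F}
\partial_tF(t,z)=-\lambda\,u(\gamma(t,z))\,F(t,z).
\end{equation}
Geometrically, $F\,dS$ is the flux of $\nabla u$ through a cross-section of a thin tube of flow lines.

\begin{lemma}\label{lem:flow}
The set $G$ and the function $F$ have the following properties:
\begin{enumerate}[label={\rm(\roman*)}]
\item\label{flow:1} $G$ is open, and $\gamma:\R\times Z\to G$ is a diffeomorphism under which $dx=F\,dt\,dS$. Moreover, $u(\gamma(t,z))$ has the sign of $t$.
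\item\label{flow:2} The set $\{u\neq0\}\setminus G$ has zero volume.
\item\label{flow:3} For almost every $z\in Z$, we have $F(t,z)\to0$ as $t\to\pm\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
\ref{flow:1} The strict monotonicity of $u$ gives the statement on the sign and shows that a flow line meets $Z$ at most once. Hence, the map is injective. Its Jacobian at $(0,z)$ is $|\nabla u(z)|$, because $\nabla u(z)$ is normal to $Z$. By the identity $\gamma(t+s,z)=\gamma(t,\gamma(s,z))$ and \eqref{eq:liouville}, its Jacobian at $(t,z)$ is $F(t,z)>0$. The inverse function theorem yields the claim.

\ref{flow:2} Let $E=\{u>0\}\setminus G$ and $x\in E$. If $u$ vanished somewhere on $\gamma(\cdot,x)$, then this flow line would be nonconstant and would meet $Z$, which is impossible. Therefore, $u>0$ on the whole flow line, and the Borel set $E$ is invariant under the flow. By \eqref{eq:liouville},
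$$
|E|=|\gamma(1,E)|=\int_E\exp\Big(-\lambda\int_0^1u(\gamma(\tau,x))\,d\tau\Big)dx.
$$
The integrand is smaller than $1$, and so $|E|=0$. The same argument applies to $-u$.

\ref{flow:3} Since $|G|<\infty$, the function $F(\cdot,z)$ is integrable for almost every $z$. By \eqref{eq:F}, it is monotone on each of the half-lines $t<0$ and $t>0$. Thus, it tends to zero at both ends.
\end{proof}

\begin{remark}
The assertion~\ref{flow:2} disposes of all flow lines that do not cross the nodal set, however degenerate their end points are. The assertion~\ref{flow:3} says that $u$ satisfies the Neumann condition at the ends of almost every tube, as it does on the lateral boundary. In this sense, cutting $M$ into tubes is effectless.
\end{remark}

\subsection{Flux through the nodal set}
By \eqref{eq:F} and Lemma~\ref{lem:flow}~\ref{flow:3}, almost every $z\in Z$ satisfies
\begin{equation}\label{eq:balance}
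\int_0^{+\infty}u^+(\gamma(t,z))\,F(t,z)\,dt=\frac{|\nabla u(z)|}{\lambda}=\int_{-\infty}^0u^-(\gamma(t,z))\,F(t,z)\,dt.
\end{equation}
This is the zero mean property of Neumann domains, written for a single flow line. Integrating \eqref{eq:balance} over $Z$, we see that
$$
\sigma=\frac{|\nabla u|\,dS}{\lambda m}
$$
is a probability measure on $Z$. We regard it as a measure on $M$. It does not change if $u$ is replaced by $-u$.

The next identity is a weak form of the formula of \textsc{Dong} \cite{Do} and \textsc{Sogge \& Zelditch} \cite{SZ}. In our setting, it comes from integration along flow lines.

\begin{lemma}\label{lem:identity}
Every Lipschitz function $\phi$ on $M$ satisfies
\begin{equation}\label{eq:identity}
\int_M\big(\lambda\phi\,u^\pm-\langle\nabla\phi,\nabla u^\pm\rangle\big)\,dx=\lambda m\int_M\phi\,d\sigma.
\end{equation}
\end{lemma}
\begin{proof}
It suffices to consider $u^+$. Since a Lipschitz function can be approximated by smooth ones uniformly and in $H^1(M)$, we may assume that $\phi$ is smooth. By \eqref{eq:F},
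$$
-\partial_t\big(\phi(\gamma)F\big)=\big(\lambda\phi u-\langle\nabla\phi,\nabla u\rangle\big)(\gamma)\,F.
$$
We integrate this equality over $(0,+\infty)\times Z$ and apply Lemma~\ref{lem:flow}.
\end{proof}

\subsection{Standard facts}
We will use the following known results.
\begin{enumerate}[label={\rm(\Alph*)}]
\item\label{fact:local} For every $y\in M$,
$$
|u(y)|\leq C\lambda^{n/2}\int_{B_{1/\sqrt\lambda}(y)}|u|\,dx.
$$
This is the local maximum principle \cite[Theorem~9.20]{GT}, applied to $\pm u$ after rescaling a coordinate ball of radius $c/\sqrt\lambda$. Recall that $\lambda$ is not smaller than the first positive eigenvalue of $M$.

\item\label{fact:strassen} If $\mu(A)\leq\nu(\{d_A\leq r\})$ for every nonempty closed set $A\subset M$, then $W_\infty(\mu,\nu)\leq r$. This is Strassen's theorem \cite{Str}.

\item\label{fact:duality} For $p<\infty$, the value $W_p(\mu,\nu)^p$ is the supremum of $\int f\,d\mu-\int g\,d\nu$ over continuous functions satisfying $f(x)-g(y)\leq d(x,y)^p$. This is the Kantorovich duality \cite[Theorem~1.3]{Vi}.

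\item\label{fact:heat} If $\Ric\geq\varrho$ and $|h|\leq1$, then $|\nabla e^{t\Delta}h|^2\leq \varrho/(e^{2\varrho t}-1)$ for $t>0$, where the right-hand side means $1/(2t)$ for $\varrho=0$, see \cite[Theorem~4.7.2]{BGL}.
\end{enumerate}

\section{Main results}\label{sec:main}

\subsection{Definitions of \texorpdfstring{$\ell$, $T$, $R$, $D$}{l, T, R, D}}
First, we introduce two objects determined by the flow.

\begin{definition}\label{def:T}
For $x=\gamma(t,z)\in G$, let
$$
\ell(x)=\Big|\int_0^t|\nabla u(\gamma(\tau,z))|\,d\tau\Big|
$$
be the length of the flow line between $x$ and the nodal set. If $t>0$ and there exists $t^*<0$ with $F(t^*,z)=F(t,z)$, then we set $T(x)=\gamma(t^*,z)$.
\end{definition}

By \eqref{eq:F} and Lemma~\ref{lem:flow}, the number $t^*$ is unique, and it exists for $\mu_+$-almost every $x$. In other words, one descends from $x$ until the time integral of $u$ along the path becomes zero. The map $T$ does not take points out of any set composed of whole flow lines. In particular, it moves no mass from one Neumann domain to another.

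Next, we introduce two lengths determined by the curvature. Assume that $\kappa\in\R$ is such that
\begin{equation}\label{eq:ric}
\Ric\geq(n-1)\kappa
\qquad\text{and}\qquad
\lambda>-\frac{(n-1)^2\kappa}{4}.
\end{equation}
The second condition is void for $\kappa\geq0$. It guarantees that the simply connected $n$-dimensional space of constant curvature $\kappa$ contains a ball with first Dirichlet eigenvalue $\lambda$, see \cite[Chapter~II]{Cha}.

\begin{definition}\label{def:D}
Let $R$ be the radius of this ball. Let $b:[0,+\infty)\to[0,1]$ be the radial profile of its first eigenfunction, normalized by $b(0)=1$ and extended by zero to $(R,+\infty)$. We set
$$
D=\max\{s+t:~s,t\in[0,R],~b(s)+b(t)\geq1\}.
$$
\end{definition}

Let $\sn_\kappa$ be the solution of $y''+\kappa y=0$ with $y(0)=0$ and $y'(0)=1$. Then
\begin{equation}\label{eq:b}
b''+(n-1)\frac{\sn_\kappa'}{\sn_\kappa}\,b'+\lambda b=0
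\quad\text{and}\quad b'<0\quad\text{in }(0,R),\qquad b'(0)=0.
\end{equation}

\begin{remark}\label{rem:D}
Let us record three consequences of Definition~\ref{def:D}.
\begin{enumerate}[label={\rm(\roman*)}]
\item We have $R\leq D<2R$, since the pair $(0,R)$ is admissible and the pair $(R,R)$ is not.

\item\label{D:2} If $s,t\geq0$ and $s+t\geq D$, then $b(s)+b(t)\leq1$. Indeed, the opposite inequality forces $s,t<R$ and persists when $s$ is slightly increased, so that $s+t<D$.

\item\label{D:3} Denote by $\beta$, $j$, $D_n$ the values of $b$, $R$, $D$ for $\kappa=0$ and $\lambda=1$. Thus, $j$ is the first positive zero of $J_{n/2-1}$, and $\beta(r)=\Gamma(n/2)(2/r)^{n/2-1}J_{n/2-1}(r)$ on $(0,j]$. The function $b(\cdot/\sqrt\lambda)$ is the profile for the curvature $\kappa/\lambda$ and the eigenvalue $1$. Hence, $R=j/\sqrt\lambda$ and $D=D_n/\sqrt\lambda$ if $\kappa=0$. For any fixed $\kappa$, we have $\sqrt\lambda\,R\to j$ as $\lambda\to+\infty$, because small balls are asymptotically Euclidean.
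\end{enumerate}
\end{remark}

\subsection{Transport estimates}
The conjecture \eqref{eq:conj} is contained in the assertion~\ref{main:conj} of the following theorem.

\begin{theorem}\label{thm:main}
There exist $c,C>0$, depending only on $M$, such that every real nonzero solution $u$ of \eqref{eq:problem} has the following properties:
\begin{enumerate}[label={\rm(\roman*)}]
\item\label{main:tail} $\mu_\pm(\{\ell>\tau\lambda^{-1/2}\})\leq C\tau^ne^{-2\tau}$ for every $\tau\geq1$.

\item\label{main:map} $T$ pushes $\mu_+$ forward to $\mu_-$, and
$$
\Big(\int d(x,T(x))^p\,d\mu_+(x)\Big)^{1/p}\leq C\,p\,\lambda^{-1/2}\quad\text{for every }p\in[1,\infty).
$$

\item\label{main:conj} $c\,\lambda^{-1/2}\leq W_p(\mu_+,\mu_-)\leq C\lambda^{-1/2}$ for every $p\in[1,\infty]$.
\end{enumerate}
Under the assumption \eqref{eq:ric}, the following explicit estimates hold:
\begin{enumerate}[label={\rm(\arabic*)}]
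\item\label{main:R} $W_\infty(\mu_\pm,\sigma)\leq R$.
\item\label{main:D} $W_\infty(\mu_+,\mu_-)\leq D$.
\item\label{main:p} $W_p(\mu_\pm,\sigma)^p\leq p\int_0^Rr^{p-1}b(r)\,dr$ for every $p\in[1,\infty)$.
\end{enumerate}
\end{theorem}

The lower bound in \ref{main:conj} is due to \cite{DF} and is included to make the statement complete. The estimate \ref{main:R} is attained on the round sphere for every positive eigenvalue, see Proposition~\ref{prop:sharp}.

\section{Properties of \texorpdfstring{$\ell$ and $\sigma$}{l and sigma}}\label{sec:estimates}

\subsection{Length of flow lines}
Along a long flow line, either $|u|$ grows by a large factor or the flux $F$ drops by a large factor. In both cases, the mass at the far end of the tube is small in comparison with the values of $|u|$ nearby. The next result makes this precise.

\begin{proposition}\label{prop:tail}
Let $L\geq\lambda^{-1/2}$ and $v_L(x)=\max\{|u(y)|:~d(x,y)\leq L\}$. Then
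$$
\int_{\{\ell>L\}}u^\pm\,dx\leq e^{2-2\sqrt\lambda L}\int_Mv_L\,dx.
$$
\end{proposition}
\begin{proof}
It suffices to consider $u^+$. Fix $z\in Z$ and, for $t\geq0$, write
$$
y(t)=u(\gamma(t,z)),\qquad s(t)=\ell(\gamma(t,z)),\qquad F(t)=F(t,z).
$$
By Lemma~\ref{lem:flow}~\ref{flow:1}, the claim follows by integration over $Z$ once we prove that
\begin{equation}\label{eq:tube}
\int_{\{t>0:\ s(t)>L\}}y\,F\,dt\leq e^{2-2\sqrt\lambda L}\int_0^{+\infty}v_L(\gamma(t,z))\,F(t)\,dt.
\end{equation}
We may assume that the set on the left-hand side is nonempty. Since $s$ strictly increases, there exist $0<t_1\leq t_2$ with $s(t_1)=\lambda^{-1/2}$ and $s(t_2)=L$, and this set is $(t_2,+\infty)$. By \eqref{eq:F}, the left-hand side of \eqref{eq:tube} does not exceed $F(t_2)/\lambda$.

We have $\dot s=|\nabla u|$ and $\dot y=|\nabla u|^2=\dot s^2$. Using \eqref{eq:F} and the inequality of arithmetic and geometric means, we get
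$$
\frac{d}{dt}\log\frac yF=\frac{\dot s^2}{y}+\lambda y\geq2\sqrt\lambda\,\dot s\quad\text{for } t>0.
$$
Integration over $[t_1,t_2]$ gives
\begin{equation}\label{eq:growth}
F(t_2)\leq e^{2-2\sqrt\lambda L}\,\frac{y(t_2)\,F(t_1)}{y(t_1)}.
\end{equation}
On the other hand, the Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:cs}
\frac1\lambda=s(t_1)^2\leq t_1\int_0^{t_1}\dot s^2\,dt=t_1\,y(t_1).
\end{equation}
Multiplying \eqref{eq:growth} and \eqref{eq:cs}, we obtain
$$
\frac{F(t_2)}{\lambda}\leq e^{2-2\sqrt\lambda L}\;t_1\,y(t_2)\,F(t_1).
$$
Finally, let $t\in[0,t_1]$. Then $F(t_1)\leq F(t)$. Moreover, $y(t_2)\leq v_L(\gamma(t,z))$, since $\gamma(t,z)$ and $\gamma(t_2,z)$ are joined by a curve of length at most $L$. Therefore,
$$
t_1\,y(t_2)\,F(t_1)\leq\int_0^{t_1}v_L(\gamma(t,z))\,F(t)\,dt,
$$
which proves \eqref{eq:tube}.
\end{proof}

\subsection{Mass of a set and the flux near it}
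Now we show that the mass of an arbitrary set is controlled by the flux through the part of the nodal set within distance $R$ of it. We first extend Cheng's computation \cite{Ch} from a point to a set.

\begin{lemma}\label{lem:sub}
Assume \eqref{eq:ric}. Let $A\subset M$ be nonempty and $\phi=b(d_A)$. Then $\Delta\phi+\lambda\phi\geq0$ in $M$ in the sense of distributions.
\end{lemma}
\begin{proof}
Since $M$ is compact, $d_A$ is a uniform limit of distances to finite subsets of $A$. The desired inequality is preserved under uniform limits, so we may assume that $A$ is finite.

For $a\in A$ and a unit vector $\theta\in T_aM$, let $\rho=\rho(a,\theta)$ be the largest $r\in[0,R]$ such that $d_A(\exp_a(r\theta))=r$. The segments $\{\exp_a(r\theta):\,0<r<\rho\}$ minimize the distance to $A$. Hence, they are pairwise disjoint and contain no points conjugate to $a$. They cover $\{d_A<R\}$ except for their end points, which form a null set. We have $\nabla\phi=b'(r)\,\partial_r$ almost everywhere on their union, while $\phi$ and $\nabla\phi$ vanish almost everywhere outside it.

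In these polar coordinates, write $dx=\Theta\,dr\,d\theta$. Bishop's comparison theorem (see \cite[Chapter~III]{Cha}) states that $\partial_r\Theta/\Theta\leq(n-1)\sn_\kappa'/\sn_\kappa$ on each segment. Since $b'\leq0$, we deduce from \eqref{eq:b} that $\partial_r(b'\Theta)\geq-\lambda b\,\Theta$. Thus, for every smooth $h\geq0$,
$$
\int_0^\rho b'\,\partial_rh\;\Theta\,dr
=(b'h\,\Theta)\big|_{r=\rho-}-\int_0^\rho h\,\partial_r(b'\Theta)\,dr
\leq\lambda\int_0^\rho b\,h\,\Theta\,dr.
$$
Integrating in $\theta$ and summing over $a$, we arrive at $\int_M\langle\nabla\phi,\nabla h\rangle\,dx\leq\lambda\int_M\phi h\,dx$.
\end{proof}

\begin{proposition}\label{prop:set}
Assume \eqref{eq:ric}. Then every nonempty Borel set $A\subset M$ satisfies
\begin{equation}\label{eq:set}
\mu_\pm(A)\leq\int_Mb(d_A)\,d\sigma.
\end{equation}
\end{proposition}
\begin{proof}
Suppose first that $A$ is open, and let $\phi=b(d_A)$. By Lemma~\ref{lem:sub}, $\nu=\Delta\phi+\lambda\phi$ is a finite nonnegative measure. Since $\phi=1$ in $A$, we have $\nu=\lambda\,dx$ in $A$. The function $\phi$ is Lipschitz, and so
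$$
\int_Mh\,d\nu=\int_M\big(\lambda\phi h-\langle\nabla\phi,\nabla h\rangle\big)\,dx
$$
for smooth $h$. By approximation, the same holds for Lipschitz $h$. Taking $h=u^\pm$ and applying Lemma~\ref{lem:identity}, we get
$$
\lambda m\,\mu_\pm(A)=\int_Au^\pm\,d\nu\leq\int_Mu^\pm\,d\nu=\lambda m\int_M\phi\,d\sigma.
$$
For a general $A$, we apply this inequality to the open set $\{d_A<\varepsilon\}$ and let $\varepsilon\to0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

The assertion~\ref{main:conj} relies on \ref{main:D}, and therefore it is treated last.

\begin{proof}[Proof of the assertion~\ref{main:tail}]
Let $L=\tau\lambda^{-1/2}$. If $d(x,y)\leq L$, then $B_{1/\sqrt\lambda}(y)\subset B_{2L}(x)$. Hence, \ref{fact:local} gives
$$
v_L(x)\leq C\lambda^{n/2}\int_{B_{2L}(x)}|u|\,dy.
$$
Since $|B_r(y)|\leq Cr^n$ for all $y$ and $r$, Fubini's theorem yields $\int_Mv_L\,dx\leq C\tau^nm$. It remains to apply Proposition~\ref{prop:tail}.
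\end{proof}

\begin{proof}[Proof of the assertion~\ref{main:map}]
Define maps $\Psi_\pm:G\cap\{\pm u>0\}\to(0,1)\times Z$ by
$$
\Psi_\pm(\gamma(t,z))=(q,z),\qquad q=\frac{F(t,z)}{|\nabla u(z)|}.
$$
By \eqref{eq:F} and Lemma~\ref{lem:flow}, each $\Psi_\pm$ is a diffeomorphism from an open set of full $\mu_\pm$-measure onto an open set of full $(dq\otimes\sigma)$-measure. Moreover,
$$
\frac{|u|\,dx}{m}=\frac{|\partial_tF|\,dt\,dS}{\lambda m}=|\partial_tq|\,dt\,d\sigma,
$$
so that $\Psi_\pm$ pushes $\mu_\pm$ forward to $dq\otimes\sigma$. Consequently, $T=\Psi_-^{-1}\circ\Psi_+$ pushes $\mu_+$ forward to $\mu_-$.

By \ref{main:tail}, there exists $C\geq1$ such that $\mu_\pm(\{\sqrt\lambda\,\ell>\tau\})\leq Ce^{-\tau}$ for all $\tau\geq0$. Therefore,
$$
\int(\sqrt\lambda\,\ell)^p\,d\mu_\pm\leq C\,\Gamma(p+1)\leq(Cp)^p.
$$
Since $d(x,T(x))\leq\ell(x)+\ell(T(x))$, Minkowski's inequality finishes the proof.
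\end{proof}

\begin{proof}[Proof of the assertion~\ref{main:R}]
We have $b\leq1$, and $b=0$ on $[R,+\infty)$. Thus, \eqref{eq:set} implies $\mu_\pm(A)\leq\sigma(\{d_A\leq R\})$, and \ref{fact:strassen} applies.
\end{proof}

\begin{proof}[Proof of the assertion~\ref{main:D}]
Let $A$ be nonempty and closed, and let $E=\{d_A>D\}$. In view of \ref{fact:strassen}, we need to show that $\mu_+(A)+\mu_-(E)\leq1$. This is clear if $E=\emptyset$. Otherwise, $d_A+d_E\geq D$ in $M$ by the triangle inequality. Proposition~\ref{prop:set} and Remark~\ref{rem:D}~\ref{D:2} then give
\[
\mu_+(A)+\mu_-(E)\leq\int_M\big(b(d_A)+b(d_E)\big)\,d\sigma\leq1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the assertion~\ref{main:p}]
Let $f,g$ be as in \ref{fact:duality}. Adding the same constant to both, we assume that $f\geq0$. Set $f_r(z)=\max\{f(x):\,d(x,z)\leq r\}$, so that $f_r\leq g+r^p$. If the set $A=\{f>t\}$ is nonempty and $r>d_A(z)$, then $f_r(z)>t$. Hence,
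$$
b(d_A(z))=\int_0^R\mathbf 1_{\{r>d_A(z)\}}\,|b'(r)|\,dr\leq\int_0^R\mathbf 1_{\{f_r(z)>t\}}\,|b'(r)|\,dr.
$$
We insert this into \eqref{eq:set} and integrate over $t\in(0,\max f)$. Since $\int_0^R|b'|\,dr=1$, we obtain
$$
\int_Mf\,d\mu_\pm\leq\int_M\int_0^Rf_r\,|b'(r)|\,dr\,d\sigma\leq\int_Mg\,d\sigma+\int_0^Rr^p\,|b'(r)|\,dr.
$$
The last integral equals $p\int_0^Rr^{p-1}b\,dr$, and the claim follows from \ref{fact:duality}.
\end{proof}

\begin{proof}[Proof of the assertion~\ref{main:conj}]
It suffices to bound $W_\infty$ from above and $W_1$ from below. Fix $\kappa\leq0$ with $\Ric\geq(n-1)\kappa$. By Remark~\ref{rem:D}, there exists $\lambda_*=\lambda_*(n,\kappa)>0$ such that \eqref{eq:ric} holds and $D<2R\leq3j\lambda^{-1/2}$ whenever $\lambda\geq\lambda_*$. For such $\lambda$, the upper bound follows from \ref{main:D}. For $\lambda<\lambda_*$, it follows from $W_\infty\leq\operatorname{diam}M$.

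For the lower bound, we use the heat semigroup, as in \cite{DF}. Let $f=e^{t\Delta}(\sign u)$ with $t=1/(2\lambda)$. Since $t$ is bounded from above in terms of $M$, \ref{fact:heat} gives $|\nabla f|\leq C\sqrt\lambda$. By the symmetry of $e^{t\Delta}$,
\begin{equation}\label{eq:lower}
\frac{2}{\sqrt e}=\frac1m\int_Mfu\,dx=\int_Mf\,d\mu_+-\int_Mf\,d\mu_-\leq\|\nabla f\|_{L^\infty}\,W_1(\mu_+,\mu_-).
\end{equation}
This completes the proof of the theorem.
\end{proof}

\section{Explicit constants and spherical harmonics}\label{sec:constants}

For manifolds of nonnegative Ricci curvature, all constants in \eqref{eq:conj} can be written down.

\begin{proposition}\label{prop:explicit}
Let $\Ric\geq0$. Then, for every $p\in[1,\infty]$,
\begin{equation}\label{eq:explicit}
\frac{2}{\sqrt e}\leq\sqrt\lambda\;W_p(\mu_+,\mu_-)\leq D_n\leq\min\big\{2j,\;j+2\sqrt n\,e^{-n/64}\big\}.
\end{equation}
For finite $p$, we also have $\sqrt\lambda\,W_p(\mu_+,\mu_-)\leq2\sqrt{2n}\;\Gamma(1+p/2)^{1/p}$.
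\end{proposition}
\begin{proof}
The first inequality in \eqref{eq:explicit} follows from \eqref{eq:lower}, where now $|\nabla f|\leq\sqrt\lambda$ by \ref{fact:heat}. The second one is Theorem~\ref{thm:main}~\ref{main:D}, and $D_n<2j$ by Remark~\ref{rem:D}.

Since $\beta$ decreases, \eqref{eq:b} gives
$$
-r^{n-1}\beta'(r)=\int_0^rt^{n-1}\beta(t)\,dt\geq\frac{r^n}{n}\,\beta(r)\quad\text{for } r\in(0,j),
$$
and hence
\begin{equation}\label{eq:gauss}
\beta(r)\leq e^{-r^2/(2n)}\quad\text{for all }r\geq0.
\end{equation}
Together with Theorem~\ref{thm:main}~\ref{main:p}, this yields $W_p(\mu_\pm,\sigma)^p\leq\Gamma(1+p/2)(2n/\lambda)^{p/2}$. The estimate for finite $p$ follows by the triangle inequality.

It remains to bound $D_n-j$. Let a pair $s\leq t$ realize the maximum defining $D_n$. By Remark~\ref{rem:D}~\ref{D:2}, we have $\beta(s)+\beta(t)=1$, and so $\beta(t)\leq1/2$. Cheeger's inequality for the unit ball reads $j\geq n/2$, which implies $t\geq D_n/2\geq j/2\geq n/4$. Using \eqref{eq:gauss}, we get
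$$
\beta(t)\leq e^{-n/32}
\qquad\text{and}\qquad
e^{-s^2/(2n)}\geq\beta(s)=1-\beta(t)\geq e^{-2\beta(t)}.
$$
Thus, $s^2\leq4n\,e^{-n/32}$, and $D_n=s+t\leq2\sqrt n\,e^{-n/64}+j$.
\end{proof}

Denote by $\mathfrak W_n$ the supremum of $\sqrt\lambda\,W_\infty(\mu_+,\mu_-)$ over all closed $n$-dimensional manifolds with $\Ric\geq0$ and all their nonconstant eigenfunctions.

\begin{proposition}\label{prop:sharp}
Let $M$ be the unit sphere $\mathbb S^n$ and $\kappa=1$. Let $u$ be a zonal harmonic of positive degree which equals $1$ at its pole. Then $W_\infty(\mu_+,\sigma)=R$ and $W_\infty(\mu_+,\mu_-)\geq R$. Consequently,
$$
j\leq\mathfrak W_n\leq D_n\leq j+2\sqrt n\,e^{-n/64}.
$$
\end{proposition}
\begin{proof}
Let $o$ be the pole. The profile of $u$ is the regular solution of the equation in \eqref{eq:b}, and hence $u=b(d(\cdot,o))>0$ in $B_R(o)$. Therefore, $o$ belongs to the support of $\mu_+$, while $\sigma$ and $\mu_-$ vanish on $B_R(o)$. Both distances are thus at least $R$, and the first one equals $R$ by Theorem~\ref{thm:main}~\ref{main:R}. As the degree tends to infinity, $\sqrt\lambda\,R\to j$, which gives $\mathfrak W_n\geq j$. The remaining inequalities come from \eqref{eq:explicit}.
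\end{proof}

\begin{remark}\label{rem:sectoral}
Theorem~\ref{thm:main}~\ref{main:tail} cannot be improved to a uniform bound $\ell\leq C\lambda^{-1/2}$. On $\mathbb S^2$, take $u=\sin^N\theta\cos(N\varphi)$, where $\theta$ is the colatitude. Its nodal domains are lunes, each containing exactly one critical point, which lies on the equator. A flow line starting on $Z$ stays in one lune for $t>0$ and converges to this point. Since $Z$ contains points arbitrarily close to the poles and $\ell$ is continuous in $G$, the $\mu_+$-essential supremum of $\ell$ is at least $\pi/2$ for every $N$. For the same reason, the diameters of the Neumann domains of these eigenfunctions do not tend to zero. This is why, for $p=\infty$, we keep the measure $\sigma$ produced by the flow but allow the mass to leave its flow line.
\end{remark}

\section{Sums of eigenfunctions}\label{sec:sums}

The balance \eqref{eq:balance} is not available for a sum of eigenfunctions. Nevertheless, the two parts of such a sum can still be sent to a common measure. The argument of \cite{St} uses the heat kernel, which is positive but does not annihilate high frequencies. The argument of \cite{CMO} uses a kernel which annihilates them, and positivity is not needed for $p=1$. We construct a kernel with both properties.

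We rely on two standard estimates. First, the heat kernel $H_t$ of $M$ satisfies, for all $t>0$,
\begin{equation}\label{eq:heat}
H_t(x,y)\geq c\,t^{-n/2}\ \text{ if } d(x,y)^2\leq t,
\qquad
\int_Md(x,y)^pH_t(x,y)\,dy\leq C_p\,t^{p/2}.
\end{equation}
For $t\leq1$, this follows from the Gaussian bounds of \cite{LY}, and for $t\geq1$ from $H_t\geq\min H_1>0$ and the boundedness of $d$. Second, for every $N>0$ there exist $k\in\mathbb N$ and $C_N>0$ with the following property, see \cite[Section~3]{KP}. Let $\psi\in C^\infty([0,+\infty))$ vanish on $[0,1/2]$, and let $\|\psi\|_k=\max_{i\leq k}\sup_s(1+s)^k|\psi^{(i)}(s)|$ be finite. Then, for $\lambda\geq1$, the kernel of $\psi(-\Delta/\lambda)$ is bounded in absolute value by
\begin{equation}\label{eq:multiplier}
C_N\,\|\psi\|_k\,\lambda^{n/2}\big(1+\sqrt\lambda\,d(x,y)\big)^{-N}.
\end{equation}

\begin{proposition}\label{prop:sums}
Let $p\in[1,\infty)$ and $\lambda>0$. Let $f\in L^2(M)$ be real, nonzero, and orthogonal to all eigenfunctions with eigenvalues smaller than $\lambda$. Then the probability measures $\nu_\pm=f^\pm dx/\|f^\pm\|_{L^1}$ satisfy
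$$
W_p(\nu_+,\nu_-)\leq C(M,p)\,\lambda^{-1/2}.
$$
\end{proposition}
\begin{proof}
In this proof, constants may depend on $p$. Since $W_p\leq\operatorname{diam}M$, we may assume that $\lambda\geq1$. For $a\geq1$, consider the probability measure $d\omega=p\,a^pt^{-p-1}dt$ on $[a,+\infty)$, and set
$$
q(s)=\int e^{-ts}\,d\omega(t),\qquad Q(x,y)=\int H_{t/\lambda}(x,y)\,d\omega(t).
$$
Then $Q$ is the kernel of $q(-\Delta/\lambda)$. Write $w=1+\sqrt\lambda\,d(x,y)$. Restricting the last integral to $[aw^2,2aw^2]$ and using \eqref{eq:heat}, we get
\begin{equation}\label{eq:Q}
Q(x,y)\geq c\,a^{-n/2}\lambda^{n/2}w^{-n-2p}.
\end{equation}

Fix a smooth function $\eta$ with $\eta=0$ on $[0,1/2]$ and $\eta=1$ on $[1,+\infty)$, and let $k$ correspond to $N=n+2p$. For $s\geq1/2$, $t\geq a$, and $i\leq k$, we have
$$
(1+s)^kt^ie^{-ts}\leq e^{-a/4}(3ts)^ke^{-ts/2}\leq Ce^{-a/4}.
$$
Therefore, $\|\eta q\|_k\leq Ce^{-a/4}$. By \eqref{eq:multiplier} and \eqref{eq:Q}, we can fix $a=a(M,p)$ so large that the kernel of $(\eta q)(-\Delta/\lambda)$ does not exceed $Q$ in absolute value. Then the symmetric kernel $K$ of $((1-\eta)q)(-\Delta/\lambda)$ satisfies $0\leq K\leq2Q$.

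The function $(1-\eta)q$ equals $1$ at zero and vanishes on $[1,+\infty)$. Hence, $K1=1$ and $Kf=0$, that is, $Kf^+=Kf^-$. Thus, the measures $K(x,y)\,d\nu_\pm(x)\,dy$ have first marginals $\nu_\pm$ and a common second marginal $\nu$. By \eqref{eq:heat},
$$
W_p(\nu_\pm,\nu)^p\leq2\sup_x\int_Md(x,y)^pQ(x,y)\,dy\leq C\lambda^{-p/2}\int t^{p/2}\,d\omega(t)=2Ca^{p/2}\lambda^{-p/2}.
$$
The triangle inequality completes the proof.
\end{proof}

\begin{remark}
Proposition~\ref{prop:sums} is false for $p=\infty$. Let $M$ be a flat torus and $B\subset M$ a fixed small ball. The eigenfunctions with eigenvalues smaller than $\lambda$ span a finite-dimensional space of analytic functions, so the restriction to $B$ is injective on this space. Hence, there exists $h\in L^2(M)$, vanishing outside $B$, such that $f=1-h$ is orthogonal to all of them. Then $\nu_-$ is concentrated in $B$, while the support of $\nu_+$ contains $M\setminus\overline B$. Consequently, $W_\infty(\nu_+,\nu_-)\geq\max_M d_B$ for every $\lambda$.
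\end{remark}

\section{Comments and remarks}\label{sec:remarks}

\begin{enumerate}
\item We have not found the exact value of $\mathfrak W_n$. Numerically, Proposition~\ref{prop:sharp} places $\mathfrak W_2$ between $2.40$ and $3.05$, and $\mathfrak W_3$ between $3.14$ and $3.80$. It is natural to ask whether $\mathfrak W_n=j$.

\item For fixed finite $p$, the constant in Proposition~\ref{prop:explicit} grows like $\sqrt n$. We do not know its optimal growth, nor whether the exponent $2$ in Theorem~\ref{thm:main}~\ref{main:tail} can be increased.

\item Apart from \eqref{eq:identity}, the proof of Theorem~\ref{thm:main}~\ref{main:R}--\ref{main:p} uses the geometry of $M$ only through Lemma~\ref{lem:sub}. Both statements are meaningful for Lipschitz functions on $\mathrm{RCD}(K,N)$ spaces, the setting of the eigenfunction estimates in \cite{CF}. We expect the same bounds to hold there, but we have not carried out this extension.
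\end{enumerate}

\end{document}
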